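\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}
\newcommand\D{\mathcal{D}}
\newcommand\G{\mathcal{G}}
\newcommand\T{\mathcal{T}}
\newcommand\V{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The cubic NLS on $\R^2$ in an inhomogeneous medium]{Global well-posedness for the cubic nonlinear Schr\"odinger equation on $\R^2$ in an inhomogeneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mass-critical equation
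$$i\partial_tu+\Delta u=g(x)|u|^2u$$
is globally well-posed in $L^2(\R^2)$ for every bounded, uniformly continuous $g\geq0$. For $g\geq 0$ merely bounded and measurable, we prove global well-posedness in $H^s(\R^2)$ for all $0<s<1$, with bounds that depend on $g$ only through its size. The second result extends to coefficients of either sign below the ground state threshold. Both apply to $g(nx)$ for every $n$, with no averaging hypothesis, and they yield homogenization toward nonconstant media.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{NLS}\tag{$NLS_g$}
\begin{cases}
i\partial_tu+\Delta u=g(x)|u|^2u\\
u(0)=u_0\in L^2(\R^2),
\end{cases}
\end{equation}
where $g$ is real-valued, bounded and measurable. In optics, $g$ is the Kerr coefficient of a medium that varies across the beam, and the conserved mass $\|u(t)\|_{L^2}^2$ is the power of the beam. The rescaling
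\begin{equation}\label{scaling}
u_{[\lambda]}(t,x)=\lambda^{-1}u(\lambda^{-2}t,\lambda^{-1}x)
\end{equation}
preserves the mass and replaces $g$ by $g(x/\lambda)$. Thus $L^2$ is the critical space for the class of bounded coefficients.

Solutions exist locally in time. They are global if the mass is small, or if $g\geq0$ and $u_0\in H^1$; see \cite{Caz}. For constant $g>0$, global solutions of infinite energy were constructed in \cite{Bourgain,CKSTT}, and Dodson \cite{Dodson} proved global well-posedness and scattering in $L^2$. He treated constant $g<0$ below the ground state in \cite{Dodson2}. Wang \cite{Wang} recently found a direct proof of the defocusing theorem, which also covers systems with constant coefficients.

For variable coefficients, Ntekoume \cite{Ntekoume} considered $g(nx)$ under the hypothesis that it averages to a constant $\bar g\geq0$ as $n\to\infty$. By perturbing from Dodson's solution, she showed that solutions are global, scatter and homogenize once $n$ exceeds a threshold depending on $u_0$. Homogenization of a random one-dimensional model is studied in \cite{HN}. Baker \cite{Baker} proved scattering in $H^1(\R^2)$ for a class of repulsive coefficients, and Liu \cite{Liu} extended Dodson's theorem to the inverse-square potential in dimensions $d\geq3$. These results leave open whether a large solution of infinite energy exists globally in a given defocusing medium, even for $g(x)=2+\cos x_1+\cos x_2$. Our two main theorems address this question.

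\begin{theorem}\label{T1}
Let $g\geq0$ be bounded and uniformly continuous. For every $u_0\in L^2(\R^2)$, \eqref{NLS} has a unique global solution
$$u\in C(\R;L^2(\R^2))\cap L^4_{\mathrm{loc}}(\R;L^4(\R^2)),$$
and $u$ depends continuously on $u_0$.
\end{theorem}

At the price of an arbitrarily small amount of regularity of the data, all regularity of the medium can be dropped. Write $g_-=\max(-g,0)$, and let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$.

\begin{theorem}\label{T2}
Let $g\in L^\infty(\R^2)$ be real-valued, and let $u_0\in L^2(\R^2)$ satisfy
\begin{equation}\label{threshold}
\|g_-\|_{L^\infty}\|u_0\|_{L^2}^2<\|Q\|_{L^2}^2.
\end{equation}
The solution to \eqref{NLS} is global if $u_0\in H^s(\R^2)$ for some $s>0$ or, more generally, if
\begin{equation}\label{tail}
\liminf_{R\to\infty}\,e^{50\sqrt{\log R}}\,\|\hat u_0\|_{L^2(|\xi|>R)}=0.
\end{equation}
If $u_0\in H^s$ with $0<s<1$, then $u$ belongs to $C(\R;H^s)$ and depends continuously on $u_0\in H^s$. Moreover, for every $\varepsilon>0$,
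\begin{equation}\label{uniform}
\|u\|_{L^4([-T,T]\times\R^2)}^4\leq C(1+T)^{1+\varepsilon},
\end{equation}
where $C$ depends only on $s$, $\varepsilon$, $\|u_0\|_{H^s}$, $\|g\|_{L^\infty}$ and the gap in \eqref{threshold}.
\end{theorem}

\begin{remark}
Condition \eqref{threshold} is vacuous when $g\geq0$. Its constant is optimal, since for $g\equiv-1$ the pseudoconformal transform of $e^{it}Q$ blows up in finite time. The functions satisfying \eqref{tail} form a dense $G_\delta$ subset of $L^2$ that does not depend on $g$.
\end{remark}

As a consequence, the homogenization theorem of \cite{Ntekoume} extends to effective media that are themselves inhomogeneous.

\begin{theorem}\label{T3}
Let $g$ and $u_0$ be as in Theorem \ref{T1} or Theorem \ref{T2}, with global solution $u$. Let $g_n$ be real-valued, of any sign, with $g_n\to g$ weak-$*$ in $L^\infty(\R^2)$. For every $T<\infty$, the solution $u_n$ with coefficient $g_n$ and initial data $u_0$ exists on $[-T,T]$ for large $n$, and
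$$u_n\to u\quad\text{in}\quad L^\infty_tL^2_x\cap L^4_{t,x}([-T,T]\times\R^2).$$
If $u\in L^4(\R\times\R^2)$, one may take $T=\infty$.
\end{theorem}

A variable coefficient creates two difficulties. First, it does not commute with spatial frequency cutoffs: a rough $g$ produces high frequencies from smooth functions. It does commute with cutoffs in the \emph{temporal} frequency, and we build an almost conserved energy from those. This is a version of the $I$-method \cite{CKSTT}. Time derivatives appear in the modified energies of \cite{PTV}, and time increments and averages replace spatial cutoffs in \cite{Liu}. To control our energy, we need to know that fast waves interact weakly with the solution over very long times.

The second difficulty is that momentum is not conserved, and such long-time estimates are usually derived from momentum conservation. For Theorem \ref{T1}, we show that the positive term in the bilinear virial identity of Planchon and Vega \cite{PV} (see also \cite{CGT}) controls $\|\nabla|u|^4\|_{L^1_{t,x}}$. The virial estimate therefore survives small perturbations of $g$ in $L^\infty$. The same term controls the interaction of $|u|^3$ with a faster wave, with no use of cancellation. The overall plan of this proof follows Wang \cite{Wang}, from whom we take the use of the virial identity for forced waves and the counting of intervals in Lemma \ref{L:middle}.

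For Theorem \ref{T2} no virial estimate is available, and we use only the local conservation of mass. Most of the mass travels along slow curves, and a fast wave cannot stay near a slow curve. This gives an estimate that can be iterated over longer and longer intervals.

Section 2 fixes notation and Section 3 contains the energy estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5, which are independent of each other. Theorem \ref{T3} and examples are in Section 6.

\subsection{Further questions}
We do not know whether \eqref{tail} can be removed from Theorem \ref{T2}. Nor do we prove scattering in a fixed medium. That would require excluding localized solutions that oscillate forever, whose existence is compatible with \eqref{uniform}.

\section{Preliminaries}

Write $F(z)=|z|^2z$ and $L=i\partial_t+\Delta$. The symbols $\|\cdot\|_p$ and $\iint$ refer to all of spacetime unless variables are indicated. We write $L^p(I)$ for $L^p(I\times\R^2)$, $L^p_x$ for $L^p(\R^2)$, and $\psi^y$ for the translate $\psi(\cdot+y)$. The \emph{spectrum} of a function is the support of its Fourier transform. An \emph{average} of a function is its convolution with a complex measure of total variation $O(1)$.

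Fix an even $m\in C_c^\infty([-4,4])$ with $0\leq m\leq1$ and $m=1$ on $[-1,1]$. Define spatial and temporal cutoffs by
$$P_{\leq N}=m(-\Delta/N^2),\qquad \Pi_{\leq N}=m(i\partial_t/N^2),$$
and let $P_{>N}=1-P_{\leq N}$ and $\Pi_{>N}=1-\Pi_{\leq N}$. The two kinds of cutoff agree on free waves. We also fix an even Schwartz function $\eta\geq0$ on $\R$ with $\int\eta=1$, $\eta(0)>0$ and spectrum in $[-1,1]$.

We measure regularity by
$$\omega_N(\phi)=\big\|\min(|\xi|/N,1)\,\hat\phi\big\|_{L^2}.$$
For $\phi\in L^2$ this decreases to zero as $N\to\infty$. Also, $\omega_1\leq N\omega_N$ for $N\geq1$, and $\omega_1(u_{[\lambda]}(\lambda^2t))=\omega_\lambda(u(t))$.

A solution is a function in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$ satisfying Duhamel's formula. We use the standard local theory; see \cite{Caz} and \cite[Section 3]{Ntekoume}. Solutions are unique and conserve mass. They continue as long as their $L^4_{t,x}$ norm is finite, and their dependence on the data in $L^2$ is Lipschitz, with a constant controlled by the $L^4_{t,x}$ norms. If the free evolution is small in $L^4(I)$, in terms of $\|g\|_{L^\infty}$, then the solution exists on $I$ and has at most twice that norm. By time reversal it suffices to consider positive times.

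\begin{lemma}\label{L:local}
Suppose $\|g\|_{L^\infty}\leq G$, $\|u(t_0)\|_{L^2_x}^2\leq M$ and $\omega_1(u(t_0))\leq\kappa$, with $\kappa$ small in terms of $G$ and $M$. Then $u$ exists on $I=[t_0-1,t_0+1]$ and $\|u\|_{L^4(I)}\lesssim_M\kappa^{1/2}$.
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality gives $\|e^{it\Delta}P_{\leq1}u(t_0)\|_{L^4_x}\lesssim\kappa^{1/2}$, and the Strichartz inequality gives $\|e^{it\Delta}P_{>1}u(t_0)\|_4\lesssim\kappa$.
\end{proof}

\begin{definition}
Let $X$ be the space of right-continuous $z:\R\to L^2_x$ for which
$$\|z\|_X=\sup_t\|z(t)\|_{L^2_x}+\sup_{s_0<\dots<s_n}\Big(\sum_j\|e^{-is_j\Delta}z(s_j)-e^{-is_{j-1}\Delta}z(s_{j-1})\|_{L^2_x}^2\Big)^{1/2}$$
is finite. An \emph{atom} is a finite sum $\sum_j1_{I_j}e^{it\Delta}\phi_j$, with disjoint half-open intervals $I_j$ and $\sum_j\|\phi_j\|_{L^2}^2\leq1$. We call $z\in X$ \emph{fast} if $\Pi_{\leq1}z=0$.
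\end{definition}

Atoms have $X$ norm at most $3$. The norm and the class of fast functions are invariant under spacetime translations, and $\Pi_{>N}z$ is fast for $N\geq2$. Put $\D h(t)=-i\int_{-\infty}^te^{i(t-s)\Delta}h(s)\,ds$. The following facts are standard \cite[Section 2]{HHK}.

\begin{lemma}\label{L:X}
Let $z\in X$ and $h\in L^{4/3}$.
\begin{enumerate}
\item $\|z\|_4\lesssim\|z\|_X$.
\item $\|\D h\|_X\lesssim\sup_{w\ \mathrm{atom}}|\iint h\bar w|\lesssim\|h\|_{4/3}$.
\item If $\|We^{it\Delta}P_{>1}\phi\|_2\leq B\|\phi\|_{L^2}$ for all $\phi$, then
$$\|WP_{>1}z\|_2\lesssim B\log(2+\|W\|_4/B)\,\|z\|_X.$$
\item If $z$ is fast, then $\|P_{\leq1}z\|_2\lesssim\|z\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|z\|_X=1$. Approximate $z$ by a free wave that is reset to the value of $z$ whenever their $L^2_x$ distance reaches $2^{-j}$. There are at most $4^j$ resets. Taking differences, we obtain $z=\sum_{j\geq0}z_j$, where $z_j$ consists of $O(4^j)$ free pieces of size $O(2^{-j})$. Each $z_j$ is a bounded multiple of an atom, and $\|z_j\|_4\lesssim2^{-j/2}$. This gives (1). It also gives (3), since $\|WP_{>1}z_j\|_2\lesssim\min(B,2^{-j/2}\|W\|_4)$. Part (2) is duality in $\ell^2L^2_x$.

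If $k$ is the kernel of $\Pi_{\leq1}$ and $z$ is fast, then
$$P_{\leq1}z(t)=\int k(s)\big[e^{-is\Delta}z(t)-z(t-s)\big]\,ds.$$
Summing over progressions of step $|s|$ shows that the bracket has $L^2_{t,x}$ norm at most $|s|^{1/2}$. This gives (4).
\end{proof}

\section{Temporal frequencies and almost conservation of energy}

In Sections 3--5 we consider a solution $u$ on a compact interval $J=[t_0,t_1]$ such that, for all $t\in J$,
\begin{equation}\label{H}
\begin{gathered}
\|g\|_{L^\infty}\leq G,\qquad\|u(t)\|_{L^2_x}^2\leq M,\\
\|g_-\|_{L^\infty}\|u(t)\|_{L^2_x}^2\leq\theta\|Q\|_{L^2}^2,\qquad\omega_1(u(t))\leq\kappa,
\end{gathered}
\end{equation}
where $\theta<1$. Implicit constants may depend on $G$, $M$, $\theta$ and on fixed cutoffs, but never on $J$ or $\kappa$. We take $\kappa$ small in terms of these constants.

Extend $u$ to a function $U$ on $\R\times\R^2$ by the free flow on both sides of $J$. Then $U\in X$, $\omega_1(U(t))\leq\kappa$ for all $t$, and
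$$LU=f:=1_J\,gF(U).$$
By Lemma \ref{L:local}, $\|U\|_{L^4(I)}\lesssim\kappa^{1/2}$ and $\|f\|_{L^{4/3}(I)}\lesssim\kappa^{3/2}$ on every unit interval $I$. Since $\D$ commutes with time translations,
\begin{equation}\label{zN}
z_N:=\Pi_{>N}U=e^{i(t-t_0)\Delta}P_{>N}u(t_0)+\D\Pi_{>N}f.
\end{equation}
We measure the interaction of $w\in L^4$ with the solution by
$$\B(w)=\sup_{y\in\R\times\R^2}\|U^yw\|_2.$$
By Minkowski's inequality, $\|U'w'\|_2\lesssim\B(w)$ whenever $U'$ is an average of $U$ and $w'$ is an average of $w$. We use this without further comment.

\begin{lemma}\label{L:compare}
For $\chi\in C_c^\infty(\R)$ and $t\in\R$,
\begin{gather}
\|\chi(i\partial_t)U(t)-\chi(-\Delta)U(t)\|_{H^1_x}\lesssim\kappa^{3/2}\langle\dist(t,J)\rangle^{-1},\label{compare}\\
\|\nabla\chi(i\partial_t)U(t)\|_{L^2_x}\lesssim\kappa,\qquad\|\chi(i\partial_t)U(t)\|_{L^4_x}\lesssim\kappa^{1/2}.\label{lowbounds}
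\end{gather}
If $w$ is fast, then
\begin{equation}\label{lowfast}
\B(P_{\leq1}w)\lesssim\kappa^{1/2}\|w\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Let $d_\chi$ be the difference in \eqref{compare}, and let $k$ be the kernel of $\chi(i\partial_t)$. Then
$$d_\chi(t)=\int k(s)\big[U(t-s)-e^{-is\Delta}U(t)\big]\,ds.$$
The bracket is $O(\langle s\rangle\kappa^{3/2})$ in $L^2_x$ and vanishes for $|s|<\dist(t,J)$. This proves the $L^2_x$ bound. With $\tilde\chi(\tau)=\tau\chi(\tau)$, the equation gives $-\Delta d_\chi=d_{\tilde\chi}-k*f$. The last term obeys the required bound in $L^{4/3}_x\subset H^{-1}_x$. This proves \eqref{compare}, and \eqref{lowbounds} follows.

For \eqref{lowfast}, note that $P_{\leq1}U$ is $O(\kappa^{1/2})$ in $L^\infty_tL^4_x$ and $P_{>1}U$ is $O(\kappa)$ in $L^\infty_tL^2_x$. Now apply Lemma \ref{L:X}(4) and Bernstein's inequality.
\end{proof}

The next two results use that $g$ does not depend on time.

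\begin{lemma}\label{L:source}
For fixed $N\geq1$ and all $w\in L^4$,
$$\iint|\Pi_{>4N}f|\,|w|\lesssim\big(\B(z_N)+\kappa\big)\B(w).$$
\end{lemma}

\begin{proof}
Let $v=\Pi_{\leq N}U$. Since $|F(U)-F(v)|\lesssim(|U|^2+|v|^2)|z_N|$, the term $1_Jg(F(U)-F(v))$ contributes $O(\B(z_N)\B(w))$.

The function $h=gF(v)$ has temporal spectrum in $[-12N^2,12N^2]$, so $h=\Pi_{\leq4N}h$. Let $k$ be the kernel of $\Pi_{\leq4N}$ and $\zeta(s)=\langle s-t_0\rangle^{-2}+\langle s-t_1\rangle^{-2}$. Then
\begin{equation}\label{boundary}
\begin{split}
|\Pi_{>4N}(1_Jh)(t)|&=\Big|\int k(t-s)\big(1_J(t)-1_J(s)\big)h(s)\,ds\Big|\\
&\lesssim\int\langle t-s\rangle^{-2}\zeta(s)|h(s)|\,ds,
\end{split}
\end{equation}
because the integrand vanishes unless an endpoint of $J$ lies between $s$ and $t$. By \eqref{lowbounds}, this term contributes $O(\|\zeta|v|^2\|_2\,\B(w))=O(\kappa\B(w))$.
\end{proof}

\begin{proposition}\label{P:energy}
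For fixed $N\geq1$,
$$\omega_1(u(t_1))^2\lesssim\omega_1(u(t_0))^2+\big(\B(z_N)+\kappa\big)\B(z_N)+\kappa^3.$$
\end{proposition}

\begin{proof}
Write $\mathcal E=(\B(z_N)+\kappa)\B(z_N)$, $\Pi=\Pi_{\leq8N}$ and $P=P_{\leq8N}$. Set
$$V=\Pi^2U,\qquad r=U-V,\qquad v=\Pi_{\leq N}U.$$
Then $r$, $V-v$ and $\partial_t(V-v)$ are averages of $z_N$, while $V,V_t,v,v_t$ are averages of $U$.

By Lemma \ref{L:compare}, $\Pi U$ is a smooth $H^1_x$-valued function of time. Its equation gives
$$\frac{d}{dt}\,\frac12\|\nabla\Pi U\|_{L^2_x}^2=-\re\int\Pi f\;\overline{\partial_t\Pi U}\,dx.$$
We integrate over $\R$ and use \eqref{compare} at $t=\pm\infty$ to obtain
\begin{equation}\label{energyid}
\tfrac12\|\nabla Pu(t_1)\|_{L^2_x}^2-\tfrac12\|\nabla Pu(t_0)\|_{L^2_x}^2=-\re\iint1_J\,gF(V+r)\overline{V_t}.
\end{equation}
Expanding the cubic gives
$$\re\big(F(V+r)\overline{V_t}\big)=\tfrac14\partial_t|V|^4+\re\big(\bar r\,\partial_tF(V)\big)+O\big((|U|+|V|)|V_t||r|^2\big).$$
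The last term contributes $O(\B(z_N)^2)$. So does $\bar r\,\partial_t(F(V)-F(v))$, since
$$|\partial_t(F(V)-F(v))|\lesssim(|V|+|v|+|v_t|)^2\big(|V-v|+|\partial_t(V-v)|\big).$$
As $r=\Pi_{>4N}r$, we may apply \eqref{boundary} with $h=g\,\partial_tF(v)$ to the remaining term. This gives
$$\Big|\iint\bar r\,1_Jh\Big|\lesssim\|\zeta vv_t\|_2\,\B(z_N)\lesssim\kappa\B(z_N).$$
By \eqref{compare} and \eqref{lowbounds}, $\int g|V|^4dx=\int g|P^2u|^4dx+O(\kappa^3)$ on $J$. Hence
$$E(t)=\tfrac12\|\nabla Pu(t)\|_{L^2_x}^2+\tfrac14\int g|P^2u(t)|^4dx$$
satisfies $|E(t_1)-E(t_0)|\lesssim\mathcal E+\kappa^3$. Weinstein's inequality \cite{Weinstein},
$$\|\phi\|_{L^4}^4\leq2\|Q\|_{L^2}^{-2}\|\phi\|_{L^2}^2\|\nabla\phi\|_{L^2}^2,$$
shows that $\frac{1-\theta}2\|\nabla Pu\|_{L^2_x}^2\leq E\lesssim\|\nabla Pu\|_{L^2_x}^2$.

For the high frequencies, the mass identity for $z_{8N}$ and Lemma \ref{L:source} give
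$$\|(1-P)u(t_1)\|_{L^2_x}^2-\|(1-P)u(t_0)\|_{L^2_x}^2=2\im\iint\Pi_{>4N}f\;\overline{\Pi_{>8N}z_{8N}}=O(\mathcal E).$$
The result follows, since $\omega_1(\phi)\sim\|\nabla P\phi\|_{L^2}+\|(1-P)\phi\|_{L^2}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We begin with the quantities that appear in the bilinear virial identity. Let $\psi,\psi_1,\psi_2\in L^\infty_tL^2_x$ have bounded spatial spectrum. For a unit vector $e\in\R^2$, let $\rho_e[\psi](t,s)$ be the integral of $|\psi(t)|^2$ over the line $x\cdot e=s$. Define
\begin{gather*}
[\psi_1,\psi_2]_e^2=\sup_{s\in\R}\int_{\{y\cdot e=s\}}\|\partial_e(\psi_1^y\,\overline{\psi_2})\|_2^2\,dy,\qquad\V(\psi)=\sup_e\,[\psi,\psi]_e^2,\\
\T_e(\psi_1,\psi_2)^2=\iint\rho_e[\psi_1]\,\rho_e[\psi_2]\,ds\,dt=\int_{\{y\cdot e=0\}}\|\psi_1^y\,\overline{\psi_2}\|_2^2\,dy.
\end{gather*}
The bracket is a seminorm in each argument, invariant under spatial translations of either one. Convolving an argument with $k\in L^1(\R^2)$ therefore costs at most a factor $\|k\|_{L^1}$. If the spectra of $\psi_1$ and $\psi_2$ are separated by a distance $d$ in the direction $e$, then Plancherel's theorem gives
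\begin{equation}\label{separated}
\T_e(\psi_1,\psi_2)\leq d^{-1}[\psi_1,\psi_2]_e.
\end{equation}
In computations we choose coordinates with $e=(1,0)$, write $s=x_1$, and put
$$\rho=\int|\psi|^2dx_2,\qquad p=2\int\im(\bar\psi\,\partial_1\psi)\,dx_2,\qquad K=4\int|\partial_1\psi|^2dx_2.$$

\begin{lemma}\label{L:lines}
For every unit vector $e$,
\begin{gather}
\|\nabla|\psi|^4\|_1\lesssim\V(\psi),\qquad\|\psi\|_{L^4(J)}^4\lesssim\|\psi\|_{L^\infty_tL^2_x}^{4/3}|J|^{1/3}\V(\psi)^{2/3},\label{force}\\
\iint|\psi_1|^3|\psi_2|\lesssim\V(\psi_1)^{1/2}\,\T_e(\psi_1,\psi_2),\qquad\|\psi\|_6^6\lesssim\|\rho_e[\psi]\|_{L^\infty}\V(\psi).\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
Take the line $y\cdot e=0$ in the definition of the bracket and expand the square. This gives
$$[\psi,\psi]_e^2\geq\frac12\iint\big(K\rho-p^2+(\partial_s\rho)^2\big)\,ds\,dt.$$
Where $\psi\neq0$ we have $|\partial_1\psi|^2=(\partial_1|\psi|)^2+|\psi|^{-2}(\im\bar\psi\partial_1\psi)^2$. By Cauchy--Schwarz, $K\rho-p^2\geq4\rho\int(\partial_1|\psi|)^2dx_2$. Hence
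\begin{equation}\label{fisher}
\iint\rho\,(\partial_1|\psi|)^2\,dx\,dt+\iint(\partial_s\rho)^2\,ds\,dt\lesssim\V(\psi).
\end{equation}
The Fourier transform of $\rho_e[\psi]$ is a constant multiple of the restriction of that of $|\psi|^2$ to the line $\R e$. Integrating the second term over $e$ in polar coordinates, we get
\begin{equation}\label{half}
\big\||\psi|^2\big\|_{L^2_t\dot H^{1/2}_x}^2\lesssim\V(\psi).
\end{equation}
We now use the Gagliardo--Nirenberg inequalities
$$\|a\|_{L^2(\R^2)}^2\lesssim\|a\|_{L^1}^{2/3}\|a\|_{\dot H^{1/2}}^{4/3},\qquad\|a\|_{L^3(\R)}^3\lesssim\|a\|_{\dot H^{1/6}(\R)}^3\lesssim\|a\|_{L^1}\|a\|_{\dot H^{1/2}}^2.$$
Apart from the Sobolev embedding, they follow by splitting the Fourier integral at an optimal radius. The first gives the $L^4$ bound in \eqref{force}. The second, applied to $|\psi|^2$ on each line $x_1=s$ and combined with \eqref{half}, gives
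\begin{equation}\label{six}
\iint\rho^{-1}|\psi|^6\,dx\,dt\lesssim\V(\psi).
\end{equation}
This contains the $L^6$ bound. The remaining claims follow from \eqref{fisher}, \eqref{six} and Cauchy--Schwarz, since $\partial_1|\psi|^4=4|\psi|^3\partial_1|\psi|$.
\end{proof}

In the next three lemmas we assume, in addition to \eqref{H}, that
\begin{equation}\label{H2}
g=g_0+g_1,\qquad g_0\geq0,\qquad|\nabla g_0|\leq\delta,\qquad0\leq g_1\leq\kappa,\qquad\delta^3|J|\leq\kappa,
\end{equation}
and that
\begin{equation}\label{H3}
\G:=\sup_{y\in\R^2}\iint1_J\,|u|^3\,|P_{>128}u^y|\leq\kappa.
\end{equation}
For $\psi\in X$ with $L\psi\in L^{4/3}$, set
$$\|\psi\|_*=\|\psi\|_X+\sup_{y\in\R^2}\Big(\iint|\psi^y|\,|L\psi|\Big)^{1/2}.$$
This quantity is finite and translation invariant. It increases by at most a factor $\|k\|_{L^1}$ under spatial convolution with $k$.

\begin{lemma}\label{L:virial}
Let $v=P_{\leq512}U$. Then $\V(v)\lesssim\kappa$. If $\psi$ has spatial spectrum in $|\xi|\leq H$, where $H\geq\kappa$, then $[v,\psi]_e^2\lesssim H\|\psi\|_*^2$ for all $e$.
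\end{lemma}

\begin{proof}
If $L\psi=h$, the local laws for mass and momentum read
\begin{align*}
\partial_t\rho+\partial_sp&=2\int\im(\bar\psi h)\,dx_2=:\sigma,\\
\partial_tp+\partial_s(K-\partial_s^2\rho)&=\int\big[4\re(\bar h\,\partial_1\psi)-2\partial_1\re(\bar h\psi)\big]dx_2.
\end{align*}
Suppose the last right-hand side is written as $\gamma-\partial_s\varpi$ with $\varpi\geq0$. With convolution in $s$, put
$$\mathsf m=\sup_t\|\rho\|_{L^1_s}+\|\eta*\sigma\|_{L^1_{t,s}},\qquad\mathsf q=\sup_t\|p\|_{L^1_s}+\|\eta*\gamma\|_{L^1_{t,s}}.$$
Given two such functions $\psi_1,\psi_2$ and $s_0\in\R$, let $a=\eta*1_{[s_0,\infty)}$ and
$$I(t)=\iint a(s-s')\big[p_1(s)\rho_2(s')-\rho_1(s)p_2(s')\big]\,ds\,ds'.$$
Differentiate and integrate by parts. Apart from terms containing $\sigma_i$ or $\gamma_i$, we find that $I'(t)$ equals
$$\iint\eta(s-s'-s_0)\big[K_1\rho_2+\rho_1K_2-2p_1p_2+2\rho_1'\rho_2'+\varpi_1\rho_2+\rho_1\varpi_2\big]\,ds\,ds'.$$
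The last two terms are nonnegative. The first four add up to
$$4\int_{\R^2}\eta(y_1-s_0)\,\|\partial_1(\psi_1^y\overline{\psi_2})(t)\|_{L^2_x}^2\,dy.$$
Both $I$ and the time integrals of the omitted terms are $O(\mathsf m_1\mathsf q_2+\mathsf m_2\mathsf q_1)$.

Now take $\psi_1=v$, and let $\Phi(s)=\int_{y_1=s}\|\partial_1(v^y\overline{\psi_2})\|_2^2\,dy_2$. The function $v$ is reproduced by convolution in $x_1$ with a fixed Schwartz function. Therefore
$$\Phi(s)\lesssim\int\langle s-s'\rangle^{-2}\Phi(s')\,ds'\lesssim\sup_{s_0}\int\eta(s'-s_0)\Phi(s')\,ds',$$
and so
\begin{equation}\label{PV}
[v,\psi_2]_e^2\lesssim\mathsf m_1\mathsf q_2+\mathsf m_2\mathsf q_1.
\end{equation}

To estimate $\mathsf m_1$ and $\mathsf q_1$, write $P=P_{\leq512}$ and $Lv=1_J(gF(v)+R_1+R_2)$, where
$$R_1=P\big[g(F(u)-F(v))\big],\qquad R_2=-(1-P)\big[gF(v)\big].$$
The term $gF(v)$ does not contribute to $\sigma$. Before integration in $x_2$, its contribution to the momentum law is
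$$g\,\partial_1|v|^4-2\partial_1(g|v|^4)=-\partial_1\big((g_0+2g_1)|v|^4\big)-(\partial_1g_0)|v|^4+g_1\partial_1|v|^4.$$
We take $\varpi=1_J\int(g_0+2g_1)|v|^4dx_2\geq0$.

Both $u-v$ and $v-P_{\leq128}u$ are spatial averages of $P_{>128}u$. Hence the products of $R_1$ with $v$ and $\partial_1v$ are $O(\G)$ in $L^1(J)$, as are the products of $R_2$ with $v-P_{\leq128}u$ and its derivative. Here a product of three translates of $|u|$ is bounded by the sum of their cubes. The products of $R_2$ with $P_{\leq128}u$ and its derivative have spectrum in $|\xi|\geq256$. Their integrals in $x_2$ therefore vanish after convolution with $\eta$ or $\eta'$.

It follows that $\mathsf m_1\lesssim1$ and
$$\mathsf q_1\lesssim\kappa+\delta\|v\|_{L^4(J)}^4+\kappa\|\nabla|v|^4\|_{L^1(J)},$$
uniformly in $e$. The right side is finite, so $\V(v)<\infty$ by \eqref{PV} with $\psi_2=v$. Using \eqref{force} and \eqref{H2}, we obtain
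$$\V(v)\lesssim\sup_e\mathsf q_1\lesssim\kappa+\kappa^{1/3}\V(v)^{2/3}+\kappa\V(v).$$
Thus $\V(v)+\mathsf q_1\lesssim\kappa$.

Finally, take $\psi_2=\psi$ with $\varpi_2=0$. On $\psi$ and $L\psi$, a derivative acts as convolution with a kernel of $L^1$ norm $O(H)$. So $\mathsf m_2\lesssim\|\psi\|_*^2$ and $\mathsf q_2\lesssim H\|\psi\|_*^2$, and \eqref{PV} completes the proof.
\end{proof}

From now on, $\nu=\kappa^{1/2}$.

\begin{lemma}\label{L:middle}
We have $\|P_{>\nu}U\|_4\lesssim\kappa^{1/4}$ and $\||U|^3\|_{L^2+L^{4/3}}\lesssim\kappa^{3/4}$.
\end{lemma}

\begin{proof}
Let $r_j=\frac\nu2(1+2^{-j})$. For $j\geq0$, choose a smooth Fourier multiplier $0\leq A_j\leq1$ that equals $1$ for $|\xi|\geq r_{2j}$ and $0$ for $|\xi|\leq r_{2j+1}$. We can arrange that the kernel of $1-A_j$ has $L^1$ norm $O(C^j)$. Here $C$ denotes an absolute constant, which may change from line to line.

Put $v_j=(1-A_{j+1})U$. Then $\V(v_j)\lesssim C^j\kappa$. We claim that
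\begin{equation}\label{claim}
\iint|v_j|^3|A_jw|\lesssim C^j\qquad\text{for every atom }w.
\end{equation}
Cut the spectrum of $A_jw$ sharply into annuli $H\leq|\xi|<2H$, with $H=2^nr_{2j+1}$ and $n\geq 0$. Cut each annulus into $O(4^j)$ sectors, so narrow that each is separated from the spectrum of $v_j$ by $\gtrsim4^{-j}H$ in its central direction $e$. Each resulting piece $w'$ is an atom. Apply Lemma \ref{L:virial} and \eqref{separated} to its free waves and sum the squares. This gives $\T_e(v_j,w')\lesssim C^jH^{-1/2}$. By \eqref{cubic}, the left side of \eqref{claim} is $O(C^j\kappa^{1/2}\nu^{-1/2})$, which proves the claim.

Write $f=f'+f''$ with $|f'|\lesssim1_J|A_{j+1}u|^3$ and $|f''|\lesssim1_J|v_j|^3$. For an interval $I\subset J$, let $b(I)$ be the $2$-variation of $e^{-it\Delta}\D A_jf''$ on $I$. By \eqref{claim} and Lemma \ref{L:X}(2), $\sum_Ib(I)^2\lesssim C^j$ for every partition of $J$. Since $\|A_ju(t)\|_{L^2_x}\leq2\kappa/\nu=2\nu$, Duhamel's formula gives
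$$\|A_ju\|_{L^4(I)}\leq C_1\big(\nu+\|A_{j+1}u\|_{L^4(I)}^3+b(I)\big),$$
with $C_1$ independent of $j$.

Let $Z_j=\|A_ju\|_{L^4(J)}^4$. Partition $J$ into intervals with $\|A_ju\|_{L^4(I)}=3C_1\nu$, except that the last norm may be smaller. On every interval but the last, either $\|A_{j+1}u\|_{L^4(I)}^3\geq\nu$ or $b(I)\geq\nu$. The number of intervals is thus $O(\nu^{-4/3}Z_{j+1}+C^j\nu^{-2})$, and
$$Z_j\lesssim\nu^{8/3}Z_{j+1}+C^j\nu^2.$$
We also know that $Z_j\lesssim C^j\|u\|_{L^4(J)}^4$. For small $\nu$ we may therefore iterate indefinitely, and we get $Z_0\lesssim\nu^2=\kappa$. Outside $J$, the Strichartz inequality bounds $P_{>\nu}U$ by $O(\nu)$. This proves the first estimate.

For the second, Bernstein's inequality gives $\rho_e[P_{\leq\nu}U]\lesssim\nu$. Hence $\|P_{\leq\nu}U\|_6^6\lesssim\nu\kappa=\kappa^{3/2}$ by \eqref{cubic}.
\end{proof}

\begin{lemma}\label{L:fast}
If $w$ is fast and $Lw\in L^{4/3}$, then
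$$\B(w)\lesssim\kappa^{1/4}\|w\|_*,\qquad\iint|U|^3|w|\lesssim\kappa^{1/2}\|w\|_*.$$
If $w=\Pi_{>2}w_0$ for an atom $w_0$, the same bounds hold with $1$ in place of $\|w\|_*$.
\end{lemma}

\begin{proof}
By translation invariance, it suffices to estimate $\|Uw\|_2$ in place of $\B(w)$. The contribution of $P_{\leq1}w$ is controlled by \eqref{lowfast}, Lemma \ref{L:X} and Lemma \ref{L:middle}. The contribution of $P_{>\nu}U$ is controlled by Lemma \ref{L:middle} and H\"older's inequality.

It remains to pair $P_{\leq\nu}U$ with $P_{>1}w$. Decompose $P_{>1}w$ smoothly into pieces $w_{H,e}$ with spectrum in $\{|\xi|\sim e\cdot\xi\sim H\}$. Here $H\geq1$ is dyadic, $e$ ranges over a fixed finite set, and the kernels are bounded in $L^1$. Lemma \ref{L:virial} and \eqref{separated} give
$$\T_e(P_{\leq\nu}U,w_{H,e})\lesssim H^{-1/2}\|w\|_*,$$
which is summable in $H$. Bernstein's inequality on lines gives $|P_{\leq\nu}U|^2\lesssim\nu\rho_e[P_{\leq\nu}U]$, and the first bound follows. The second follows from \eqref{cubic}.

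The bound for $\T_e$ holds for all free waves, hence for atoms, and hence for their averages in time. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first show that \eqref{H}, \eqref{H2} and \eqref{H3} imply
\begin{equation}\label{improved}
\omega_1(u(t_1))\lesssim\omega_1(u(t_0))+\kappa^{9/8},\qquad\G\lesssim\kappa^{3/2}.
\end{equation}
By \eqref{zN}, Lemma \ref{L:X}(2) and the second bound in Lemma \ref{L:fast},
$$\|z_2\|_X\lesssim\kappa^{1/2},\qquad\|z_2\|_*^2\lesssim\kappa+\kappa^{1/2}\|z_2\|_*.$$
Thus $\|z_2\|_*\lesssim\kappa^{1/2}$. For $N=2$ and $N=8$, apply Lemma \ref{L:source} with $w=\Pi_{>2}w_0$, where $w_0$ is an atom, and with $w=z_{4N}^y$. Together with \eqref{zN} and Lemma \ref{L:fast}, this gives
$$\|z_{4N}\|_*\lesssim\kappa+\B(z_N)\lesssim\kappa+\kappa^{1/4}\|z_N\|_*.$$
Hence $\|z_{32}\|_*\lesssim\kappa$ and $\B(z_{32})\lesssim\kappa^{5/4}$. Proposition \ref{P:energy} now gives the first half of \eqref{improved}.

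For the second half, write
$$P_{>128}U=P_{>128}z_{32}+P_{>128}\Pi_{\leq32}U.$$
By Lemma \ref{L:fast}, the first term contributes $O(\kappa^{3/2})$ to $\G$. The second term is obtained from $f$ by the spacetime multiplier
$$\frac{m(\tau/32^2)\,\big(1-m(|\xi|^2/128^2)\big)}{\tau-|\xi|^2},$$
where $\tau$ is the symbol of $i\partial_t$. This function lies in $L^2\cap L^\infty(\R^3)$. The multiplier therefore maps $L^2\to L^2\cap L^\infty$ and $L^1\to L^2$. By interpolation it maps $L^2+L^{4/3}$ to $L^2\cap L^4$. So the second term contributes $O(\||U|^3\|_{L^2+L^{4/3}}^2)=O(\kappa^{3/2})$, and \eqref{improved} is proved.

Now let $g$ and $u_0$ be as in the theorem, and let $T<\infty$. Fix $\kappa$ small in terms of $\|g\|_{L^\infty}$ and $\|u_0\|_{L^2}$. The function
$$g_0(x)=\inf_y\big(g(y)+\Lambda|x-y|\big)$$
is nonnegative and $\Lambda$-Lipschitz. By uniform continuity, $0\leq g-g_0\leq\kappa$ if $\Lambda$ is large. Choose $\lambda$ so large that $\omega_\lambda(u_0)\leq\kappa^2$ and $\Lambda^3T/\lambda\leq\kappa$. Then the coefficient of $u_{[\lambda]}$ satisfies \eqref{H2}, with $\delta=\Lambda/\lambda$, for every $J=[0,t_1]\subset[0,\lambda^2T]$.

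For this solution, $\sup_J\omega_1$ and $\G$ are continuous in $t_1$ and less than $\kappa$ at $t_1=0$. By \eqref{improved}, they are at most $\kappa/2$ whenever they are both at most $\kappa$. They therefore stay below $\kappa$, and Lemma \ref{L:local} continues $u_{[\lambda]}$ up to time $\lambda^2T$. Hence $u$ exists on $[0,T]$. Uniqueness and continuous dependence come from the local theory.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We now drop \eqref{H2} and \eqref{H3}. The first lemma passes from estimates along slow paths to estimates against a density that moves slowly on average. It is a discrete, dual form of the superposition principle \cite[Section 8.2]{AGS}, combined with a Lipschitz truncation. A family of points $(x_j)_{j\in S}$ in $\R^2$, with $S\subset\mathbb Z$, is called \emph{slow} if $|x_i-x_j|\leq|i-j|$ for all $i,j\in S$.

\begin{lemma}\label{L:transport}
Let $\mu_0,\dots,\mu_n\geq0$ belong to $L^1(\R^2)$. Suppose that
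$$\Big|\int\Psi\,(\mu_{j+1}-\mu_j)\,dx\Big|\leq\beta\Lip(\Psi)+\sigma_j\|\Psi\|_{L^\infty}$$
for all bounded Lipschitz $\Psi$. Let $\Omega_0,\dots,\Omega_{n-1}\geq0$ be bounded and continuous, with $\sum_{j\in S}\Omega_j(x_j)\leq B$ for every slow family. Then
$$\sum_j\int\Omega_j\mu_j\,dx\lesssim B\Big(\|\mu_n\|_{L^1}+\sum_j\sigma_j\Big)+\beta\log(2+n)\sum_j\sup\Omega_j.$$
\end{lemma}

\begin{proof}
Put $a_i=\sup\Omega_i$ and $c_j=\sum_ia_i/(1+|i-j|)$. Given points $x_0,\dots,x_n$, call $i$ bad if
$$\sum_j\frac{|x_{j+1}-x_j|}{1+|i-j|}>1.$$
Then $\sum_{i\ \mathrm{bad}}a_i\leq\sum_jc_j|x_{j+1}-x_j|$. If $i$ is not bad and $i'>i$, then $|x_{i'}-x_i|\leq i'-i$. So the indices that are not bad give a slow family, and
\begin{equation}\label{path}
\sum_{j<n}\big(\Omega_j(x_j)-c_j|x_{j+1}-x_j|\big)\leq B.
\end{equation}
The same holds for partial sums, as we see by making the path eventually constant.

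Define $\Psi_0=0$ and
$$\Psi_{j+1}(x)=\sup_y\big(\Psi_j(y)+\Omega_j(y)-c_j|x-y|\big).$$
Then $\Psi_{j+1}\geq\Psi_j+\Omega_j$ and $\Lip(\Psi_{j+1})\leq c_j$. By \eqref{path}, $0\leq\Psi_j\leq B$. Summation by parts gives
$$\sum_j\int\Omega_j\mu_j\leq\sum_j\int(\Psi_{j+1}-\Psi_j)\mu_j=\int\Psi_n\mu_n-\sum_j\int\Psi_{j+1}(\mu_{j+1}-\mu_j).$$
Since $\sum_jc_j\lesssim\log(2+n)\sum_ia_i$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:linear}
Let $I_0,\dots,I_{n-1}$ be consecutive unit intervals with union $I$, and let $\ell=\log(2+n)$. Let $w=e^{it\Delta}P_{>1}\phi$ with $\|\phi\|_{L^2}=1$. Then, for every $W\geq0$,
\begin{equation}\label{endpoint}
\|Ww\|_{L^2(I)}^2\lesssim\max_j\|W\|_{L^4(I_j)}^2+\ell\,\|W\|_{L^\infty_tL^2_x}^2.
\end{equation}
For $0<\nu\leq1$, put $\varphi(x)=\nu^2\langle\nu x\rangle^{-4}$ and $\Omega_j=\int_{I_j}\varphi*|w(t)|^2\,dt$. Then
\begin{equation}\label{smoothing}
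\sum_j\sup\Omega_j\lesssim\ell,\qquad\sum_{j\in S}\Omega_j(x_j)\lesssim\nu\quad\text{for every slow family.}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{endpoint} we use $TT^*$ and consider the operator kernel $W(t)e^{i(t-s)\Delta}W(s)$ on $I_i\times I_j$. For $|i-j|\leq1$, use the H\"older and Strichartz inequalities. Otherwise the dispersive estimate bounds its norm by $O(\|W\|_{L^\infty_tL^2_x}^2/|i-j|)$. Schur's test gives \eqref{endpoint}. Taking $W^2=\varphi(\cdot-x_j)$ on $I_j$, with arbitrary points $x_j$, gives the first bound in \eqref{smoothing}.

For the second, bound $\varphi$ by $\nu^2$ times a summable combination of indicators of balls of radius $1/\nu$. Translates of a slow family are slow, so it suffices to prove
$$\sum_{j\in S}\int_{I_j}\int_{B_j}|w|^2\,dx\,dt\lesssim\nu^{-1},\qquad B_j=B(x_j,1/\nu).$$
Let $t\in I_i$ and $s\in I_j$ with $|t-s|\geq6/\nu$. For $x\in B_i$ and $y\in B_j$ we have $|x-y|\leq\frac32|t-s|$. Hence
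$$|x-y-2(t-s)\xi|\geq\tfrac12|t-s||\xi|\qquad\text{for }|\xi|\geq1.$$
Two integrations by parts show that the kernel of $e^{i(t-s)\Delta}P_{>1}^2$ is $O(|t-s|^{-2})$ on $B_i\times B_j$. Using the Hilbert--Schmidt norm in this range and unitarity otherwise, we get
$$\|1_{B_i}e^{i(t-s)\Delta}P_{>1}^21_{B_j}\|_{L^2_x\to L^2_x}\lesssim\langle\nu(t-s)\rangle^{-2}.$$
We conclude by $TT^*$ and Schur's test.
\end{proof}

We measure source terms by the translation invariant norm
$$\|h\|_Y=\sup\Big\{\iint|h||w|:\ w\text{ fast},\ \|w\|_X\leq1\Big\}\lesssim\|h\|_{4/3}.$$
The next proposition says that a bound in $Y$ improves at a higher frequency.

\begin{proposition}\label{P:step}
Assume \eqref{H}, $\log(2+|J|)\leq\kappa^{-1/20}$ and $\|\Pi_{>4}f\|_Y\leq\kappa$. Then
$$\|\Pi_{>16}f\|_Y\lesssim\kappa^{6/5},\qquad\omega_1(u(t_1))\lesssim\omega_1(u(t_0))+\kappa^{11/10}.$$
\end{proposition}

\begin{proof}
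Since $\Pi_{>4}=\Pi_{>4}\Pi_{>2}$, we have $\|z_4\|_X\lesssim\kappa$ by \eqref{zN} and Lemma \ref{L:X}(2). We will prove that
\begin{equation}\label{free}
\|Uw\|_2\lesssim\kappa^{1/4}\qquad\text{for }w=e^{it\Delta}P_{>1}\phi,\quad\|\phi\|_{L^2}=1.
\end{equation}
As $\|U\|_4^4\lesssim1+|J|$, Lemma \ref{L:X}(3) and \eqref{lowfast} then give $\B(w)\lesssim\kappa^{1/5}\|w\|_X$ for all fast $w$. In particular, $\B(z_4)\lesssim\kappa^{6/5}$. The two conclusions then follow from Lemma \ref{L:source} and Proposition \ref{P:energy}.

To prove \eqref{free}, we first construct a slowly moving density. Let $v=\Pi_{\leq16}U$ and $\mu=\eta*|v|^2$, where convolution with $\eta$ is now in time. Then
\begin{equation}\label{continuity}
\partial_t\mu+\nabla\cdot\mathbf p=\sigma,\qquad\mathbf p=2\eta*\im(\bar v\nabla v),\qquad\sigma=2\eta*\im(\bar v\,\Pi_{\leq16}f).
\end{equation}
We have $\|\mu(t)\|_{L^1_x}\lesssim1$ and, by \eqref{lowbounds}, $\|\mathbf p(t)\|_{L^1_x}\lesssim\kappa$. Since $\bar Uf$ is real,
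$$\im(\bar v\,\Pi_{\leq16}f)=-\im\big(\overline{z_{16}}\,f+\bar v\,\Pi_{>16}f\big).$$
The products $\overline{z_{16}}\,\Pi_{\leq4}f$ and $\overline{\Pi_{\leq4}v}\,\Pi_{>16}f$ have no temporal spectrum in $[-1,1]$. Therefore
$$\sigma=-2\eta*\im\big(\overline{\Pi_{>16}z_4}\;\Pi_{>4}f+\overline{\Pi_{\leq16}z_4}\;\Pi_{>16}\Pi_{>4}f\big).$$
It follows that $\|\sigma\|_1\lesssim\|z_4\|_X\|\Pi_{>4}f\|_Y\lesssim\kappa^2$.

Cover $J$ by the least number of intervals $I_j=[s_j,s_j+1]$, where $s_j=t_0+j$. We use the notation of Lemma \ref{L:linear} with $\nu=\kappa^{1/2}$. By \eqref{continuity}, the densities $\mu_j=\mu(s_j)$ satisfy the hypothesis of Lemma \ref{L:transport} with $\beta\lesssim\kappa$ and $\sum_j\sigma_j\lesssim\kappa^2$. Define
$$\tilde U(t)=P_{\leq\nu}(\eta*U)(s_j)\qquad\text{for }t\in I_j.$$
Since $\eta*U=\eta*v$, Cauchy--Schwarz gives $|\tilde U|^2\lesssim\varphi*\mu_j$ on $I_j$. By Lemma \ref{L:transport} and \eqref{smoothing},
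$$\|\tilde Uw\|_{L^2(I)}^2\lesssim\sum_j\int\Omega_j\mu_j\,dx\lesssim\nu+\kappa\ell^2\lesssim\kappa^{1/2}.$$

Next let $W=|U-\tilde U|$. For $t\in I_j$, Duhamel's formula and the bound on $\omega_1$ show that $U(t)-U(s_j)$ is $O(\kappa)$ in $L^2_x$. The same holds for $U(s_j)-(\eta*U)(s_j)$, by \eqref{compare}. Also, $\|P_{>\nu}U\|_{L^\infty_tL^2_x}\leq\kappa/\nu$. Thus $\|W\|_{L^\infty_tL^2_x}\lesssim\kappa^{1/2}$. By Lemma \ref{L:local} and \eqref{lowbounds}, $\|W\|_{L^4(I_j)}\lesssim\kappa^{1/2}$. Now \eqref{endpoint} gives
$$\|Ww\|_{L^2(I)}^2\lesssim\kappa\ell\lesssim\kappa^{1/2}.$$

Finally, $U$ is a free wave on each side of $J$. There Bourgain's bilinear estimate \cite{Bourgain} bounds $(P_{\leq\nu}U)w$ by $O(\nu^{1/2})$ in $L^2_{t,x}$, and the Strichartz inequality bounds $(P_{>\nu}U)w$ by $O(\kappa/\nu)$. This proves \eqref{free}.
\end{proof}

\begin{proposition}\label{P:long}
Suppose that $\|g\|_{L^\infty}\leq G$, $\|u_0\|_{L^2}^2\leq M$ and $\|g_-\|_{L^\infty}\|u_0\|_{L^2}^2\leq\theta\|Q\|_{L^2}^2$, with $\theta<1$. If $N>0$, $0<\kappa\leq\kappa_0(G,M,\theta)$ and $\omega_N(u_0)\leq\kappa^2$, then the solution exists and satisfies
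$$\omega_N(u(t))\leq\kappa\qquad\text{for}\quad|t|\leq N^{-2}\exp\big(\tfrac1{100}\log^2\kappa\big).$$
\end{proposition}

\begin{proof}
By \eqref{scaling} we may take $N=1$. Let $n=\lfloor\kappa^{-1/6}\rfloor$, and let $k_0$ be the largest integer with $4^{k_0}\leq\kappa^{-1/11}$. Since $66\log4<100$, for small $\kappa$ we have
$$n^{k_0}\geq\exp\big(\tfrac1{100}\log^2\kappa\big),\qquad\log\big(2+(16n)^{k_0}\big)\leq\kappa^{-1/20}.$$
Suppose that $\omega_1(u(t))\leq\kappa$ on $[0,T]$, where $T\leq n^{k_0}$. By continuity and Lemma \ref{L:local}, it suffices to show that $\omega_1(u(T))\leq\kappa/2$.

For an interval $J\subset[0,T]$ and $k\geq0$, the solution $u_{[4^k]}$ satisfies \eqref{H} on $16^kJ$. Let $f_{k,J}$ be its source term. We claim that
\begin{equation}\label{induction}
\|\Pi_{>4}f_{k,J}\|_Y\leq\kappa\qquad\text{whenever }k\leq k_0\text{ and }|J|\leq n^k.
\end{equation}
For $k=0$ this holds because $\|f_{0,J}\|_{4/3}\lesssim\kappa^{3/2}$.

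Assume \eqref{induction} for some $k<k_0$. Rescaling preserves both the $X$ norm and the pairing of waves with source terms. Moreover, if $w_{[4]}$ is fast, then so is $w$. Hence Proposition \ref{P:step} gives
$$\|\Pi_{>4}f_{k+1,J}\|_Y\leq\|\Pi_{>16}f_{k,J}\|_Y\lesssim\kappa^{6/5}\qquad\text{for }|J|\leq n^k.$$
An interval of length at most $n^{k+1}$ splits into $n$ such intervals, and the source term is additive in $J$. Since $n\kappa^{6/5}\leq\kappa^{31/30}$, this proves \eqref{induction} for $k+1$.

We now apply the second conclusion of Proposition \ref{P:step} with $k=k_0$ and $J=[0,T]$. It gives
$$\omega_1(u(T))\leq4^{k_0}\omega_{4^{k_0}}(u(T))\lesssim\kappa^{-1/11}\big(\kappa^2+\kappa^{11/10}\big)\lesssim\kappa^{111/110}.$$
Thus $\omega_1(u(T))\leq\kappa/2$ for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume \eqref{tail}, and put $\kappa=e^{-25\sqrt{\log R}}$. For arbitrarily large $R$,
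$$\omega_{R^2}(u_0)\leq\|\hat u_0\|_{L^2(|\xi|>R)}+R^{-1}\|u_0\|_{L^2}\leq\kappa^2.$$
By Proposition \ref{P:long}, the solution exists for $|t|\leq R^{-4}R^{25/4}$. So it is global.

Let $u_0\in H^s$ with $0<s<1$. Then $\omega_N(u_0)\leq N^{-s}\|u_0\|_{H^s}$, so for large $N$ we may take $\kappa=N^{-s/3}$. The resulting time exceeds any fixed power of $N$. It exceeds $T$ if $N=C(1+T)^{\varepsilon/2}$ with $C$ large. Applying Lemma \ref{L:local}, rescaled, on intervals of length $N^{-2}$ gives \eqref{uniform}.

It remains to prove persistence of regularity, for which we cannot differentiate $g$. Fix $T$, and let $b_N=\sup_{0\leq t\leq T}\omega_N(u(t))$. Then $b_N\to0$ as $N\to\infty$. For large $N$ and $0<h\leq N^{-2}$, Lemma \ref{L:local} gives
$$\|u(t+h)-e^{ih\Delta}u(t)\|_{L^2_x}\lesssim b_N^{3/2}.$$
Since $u(\cdot+h)$ is also a solution,
$$\|u(t+h)-u(t)\|_{L^2_x}\lesssim_{u,T}\|u(h)-u_0\|_{L^2_x}\lesssim\omega_N(u_0)+b_N^{3/2}.$$
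Combining these bounds and taking the mean square over $h$, we obtain
$$\|\hat u(t)\|_{L^2(|\xi|\geq N)}\lesssim\omega_N(u_0)+b_N^{3/2}.$$
Hence, for large $N_0$ and with all frequencies dyadic,
$$b_N\lesssim\frac{N_0}N+\sum_{N_0\leq N'\leq N}\frac{N'}N\big(\omega_{N'}(u_0)+b_{N'}^{3/2}\big).$$
Multiply by $N^s$ and take the $\ell^2$ norm over $N_0\leq N\leq N_1$. For large $N_0$ the terms $b_{N'}^{3/2}$ can be absorbed. Letting $N_1\to\infty$, we find that $\sum_{N\geq N_0}N^{2s}b_N^2<\infty$. Thus $u\in C([0,T];H^s)$.

Finally, consider a sequence of data whose $H^s$ distances to $u_0$ are summable. The same argument applies with $b_N$ and $\omega_N(u_0)$ replaced by their suprema over a tail of this sequence. The high frequencies are then uniformly small in $H^s$, so continuous dependence in $H^s$ follows from that in $L^2$.
\end{proof}

\section{Applications}

\subsection{Homogenization}
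With the limiting solution in hand, we follow the perturbative strategy of \cite{Ntekoume}.

\begin{proof}[Proof of Theorem \ref{T3}]
The sequence $g_n$ is bounded in $L^\infty$. Let $I=[0,T)$, where $T\leq\infty$ and $u\in L^4(I)$, and let $S(I)=L^\infty_tL^2_x\cap L^4(I)$. We claim that
$$\varepsilon_n:=\Big\|\int_0^te^{i(t-s)\Delta}(g_n-g)F(u(s))\,ds\Big\|_{S(I)}\to0.$$
By the Strichartz inequality and density in $L^{4/3}(I)$, we may replace $F(u)$ by $a(s)\phi(x)$, with $a$ and $\phi$ smooth and compactly supported. By Rellich's theorem, $k_n=(1-\Delta)^{-1}((g_n-g)\phi)$ tends to zero in $H^1$. Integration by parts turns the integral into
$$\int_0^t\big(a(s)+ia'(s)\big)e^{i(t-s)\Delta}k_n\,ds-ia(t)k_n+ia(0)e^{it\Delta}k_n.$$
This is $O(\|k_n\|_{H^1})$ in $S(I)$, which proves the claim.

As long as $u_n$ exists, $w_n=u_n-u$ satisfies
$$\|w_n\|_{S([0,t])}\leq\varepsilon_n+C\big\||u|^2|w_n|+|w_n|^3\big\|_{L^{4/3}([0,t])}.$$
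Divide $I$ into finitely many intervals on which the $L^4_{t,x}$ norm of $u$ is small. A continuity argument on each in turn shows that, for large $n$, $u_n$ exists on $I$ and $\|w_n\|_{S(I)}\lesssim_u\varepsilon_n$.
\end{proof}

The hypothesis in \cite{Ntekoume} is that $(1-\Delta)^{-1}(g(nx)-\bar g)\to0$ locally uniformly. Testing against $(1-\Delta)\phi$ with $\phi\in C_c^\infty$ shows that this implies weak-$*$ convergence. The case of a constant limit in Theorem \ref{T3}, together with \cite{Dodson}, therefore recovers her theorem.

\subsection{Continuous media at every scale}
Theorem \ref{T1} applies to $g(nx)$, for every $n$ and all $L^2$ data, when $g\geq0$ is continuous and periodic or quasi-periodic. It also applies to every realization of the alloy model
$$g(x)=\sum_{k\in\mathbb Z^2}X_k\phi(x-k),$$
where $0\leq X_k\leq C$ and $\phi$ is continuous with $0\leq\phi\lesssim\langle x\rangle^{-2-\epsilon}$. These are the nonnegative continuous cases of the examples in \cite[Section 5]{Ntekoume}, where $n$ had to be large.

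\subsection{Composite media}
Let $g=\sum_{i=1}^ka_i1_{E_i}$, with $a_i\geq0$ and arbitrary measurable sets $E_i$. This includes laminates and periodic or random checkerboards. For $u_0\in H^s$ with $s>0$, Theorem \ref{T2} gives global solutions with coefficient $g(nx)$ for every $n$. The bound \eqref{uniform} is independent of $n$ and of the geometry of the sets $E_i$.

\subsection{Graded media}
Let $\Gamma(x,y)$ be real-valued, bounded, uniformly continuous and $\mathbb Z^2$-periodic in $y$. Suppose that
$$g(x)=\int_{[0,1]^2}\Gamma(x,y)\,dy\geq0.$$
Then $\Gamma(x,nx)\to g$ weak-$*$, and $g$ is uniformly continuous. By Theorem \ref{T3}, for every $u_0\in L^2$ the solutions with coefficient $\Gamma(x,nx)$ exist on any given bounded time interval once $n$ is large, and they converge to the solution of \eqref{NLS}. Here $\Gamma$ may change sign, and the mass is arbitrary.

\begin{thebibliography}{99}

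\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{Baker} L. Baker, \emph{Scattering for the $2d$ NLS with inhomogeneous nonlinearities}, arXiv:2512.11205.

\bibitem{Bourgain} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), 253--283.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

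\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. 165 (2016), 3435--3516.

\bibitem{Dodson2} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015), 1589--1618.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{HN} B. Harrop-Griffiths and M. Ntekoume, \emph{Homogenization for the nonlinear Schr\"odinger equation with sprinkled nonlinearity}, arXiv:2505.00589.

\bibitem{Liu} X. Liu, \emph{Global well-posedness and scattering for the mass-critical NLS with an inverse-square potential}, arXiv:2612.07336.

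\bibitem{Ntekoume} M. Ntekoume, \emph{Homogenization for the cubic nonlinear Schr\"odinger equation on $\R^2$}, arXiv:1806.05778.

\bibitem{PTV} F. Planchon, N. Tzvetkov and N. Visciglia, \emph{On the growth of Sobolev norms for NLS on $2d$ and $3d$ manifolds}, arXiv:1607.08903.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{Wang} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180.

\bibitem{Weinstein} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
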